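\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\bi}{\bfseries\itshape}
\newcommand{\R}{{\mathbf R}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\Ex}{{\mathbf E}}
\newcommand{\Pb}{{\mathbf P}}
\newcommand{\e}{\varepsilon}
\newcommand{\ol}{\overline}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[Stability Constants of Almost Convex Functions]{The Sharp Stability Constants of General Almost Convex Functions.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be a set of probability vectors, let $E_S$ be the extremal
$S$-almost convex function on the simplex $\Delta_n$, and let
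$\kappa_S(n)=\sup E_S$ be the best constant in the associated
Hyers--Ulam theorem. Dilworth, Howard and Roberts evaluated
$\kappa_S(n)$ when $S$ is a simplex or the barycenter of one. For every
$S$ of finite type that contains a point other than a vertex we prove
$$
\kappa_S(n)=\frac{\log n}{h}+\Psi_S(\log n)+o(1),
$$
where $h$ is the supremum of the entropy on $S$ and $\Psi_S$ is a
continuous periodic function, given by an extremal problem for
subadditive functions of one variable. When $S$ is a single point $t$,
the function $\Psi_S$ is constant if and only if the numbers $\log t_i$
lie in no lattice, and this is also exactly when the barycenter of
$\Delta_n$ is asymptotically extremal. If the $t_i$ are powers of $1/B$
for an integer $B$, we find $E_S$ and $\kappa_S(n)$ exactly for all $n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

Hyers and Ulam~\cite{HU} proved that a function on a convex subset of
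$\R^n$ which satisfies the convexity inequality with a bounded error is
uniformly close to a convex function. Dilworth, Howard and
Roberts~\cite{DHR} placed this theorem in the following framework. Write
$\Delta_m$ for the simplex of probability vectors $(t_0,\dots,t_m)$.

\begin{defn}
Let $S\subseteq\bigcup_{m\ge1}\Delta_m$. A real function $\varphi$ on a
convex set is {\bi $S$-almost convex\/} if
$\varphi(\sum t_ix_i)\le1+\sum t_i\varphi(x_i)$ for every $t\in S$ and
all points $x_i$ of the set. The set $S$ has {\bi finite type\/} if it
meets only finitely many of the $\Delta_m$.\qed
\end{defn}

We always assume that some point of $S$ is not a vertex. By
\cite[\S1]{DHR}, there is then a largest bounded $S$-almost convex
function $E_S$ on $\Delta_n$ vanishing at the vertices. Put
$\kappa_S(n)=\sup_{\Delta_n}E_S$. An $S$-almost convex function on a
convex subset of $\R^n$ that is bounded above on compact sets is within
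$\kappa_S(n)/2$ of a convex function, and this constant is optimal.
When $S$ is the barycenter of $\Delta_{B-1}$, the main result
of~\cite{DHR}, its Theorem~3.1, states that
\begin{equation}\label{old}
E_S(x)=\sum_{k=0}^n\sum_{j=0}^\infty\frac{\{B^jx_k\}}{B^j},\qquad
\kappa_S(n)=\ell+1+\frac{n}{(B-1)B^\ell},
\end{equation}
where $\{\cdot\}$ is the fractional part and
$\ell=\lfloor\log_Bn\rfloor$. The case $S=\Delta_m$ is solved
in~\cite{DHR2}.

Here we treat general $S$. Let $H(x)=-\sum x_k\log x_k$ be the entropy
and let $h=\sup_SH$. For every $S$ of finite type we show
(Theorem~\ref{main}) that
\begin{equation}\label{intro}
\kappa_S(n)=\frac{\log n}h+\Psi_S(\log n)+o(1)
\end{equation}
with $\Psi_S$ continuous and periodic, and we identify $\Psi_S$ by a
variational formula. In that formula the single fractal function
in~\eqref{old} is replaced by a convex family of subadditive functions.
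The same holds for $S$ of infinite type if the supremum $h$ is attained;
without some such assumption \eqref{intro} is false
(Remark~\ref{needed}). For $S=\{t\}$ there is a dichotomy
(Theorem~\ref{dich}). If the $\log t_i$ lie in a lattice, then $\Psi_S$
oscillates and the barycenter of $\Delta_n$ is not asymptotically
extremal. Otherwise $\Psi_S$ is a constant and the barycenter is
extremal up to $o(1)$.

Section~\ref{explicit} contains two explicit calculations.
Theorem~\ref{adic} extends both formulas in~\eqref{old}, with no error
term, to every point whose coordinates are powers of $1/B$.
Theorem~\ref{fair} shows that the constant for $S=\{(p,1-p)\}$ tends to
$0.890\ldots$ as $p\to1/2$ through non-lattice values, although at
$p=1/2$ the function $\Psi_S$ is everywhere greater than $1.9$. We do
not obtain a closed form for $\Psi_S$ in general, or a rate
in~\eqref{intro}.

The closest earlier work outside convexity concerns random number
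generation, since $E_S(x)$ is the least expected number of rolls of dice
from $S$ needed to sample from $x$. For a fair coin the optimal method
is due to Knuth and Yao~\cite{KY}. For one arbitrary die, Han and
Hoshi~\cite{HH} proved $E_S(x)=H(x)/h+O(1)$ (see also
Romik~\cite{Romik}), and this gives \eqref{intro} with an unspecified
bounded remainder. Corollary~\ref{toll} finds the best constant in their
upper bound for distributions with small atoms. Kozen~\cite{Kozen}
studied $n=1$ for a biased coin. Abrahams~\cite{Abr} extended the
Knuth--Yao procedure to dice whose probabilities are powers of one
number. The formula for $E_S$ in Theorem~\ref{adic} concerns a subclass
of those dice and may overlap with her work; we know of no earlier
evaluation of $\kappa_S(n)$ for them beyond~\eqref{old}.

Several of our tools are borrowed. The use of renewal theory, with its
lattice dichotomy, follows the analysis of Tunstall
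codes~\cite{DRS,Janson}. Subadditive functions are the dual variables of
Gomory and Johnson~\cite{GJ}, and rounding to finitely many sizes is
standard in bin packing~\cite{FL}. The cancellation and Hahn--Banach
argument in \S\ref{dualsec} is familiar from the theory of resource
conversion~\cite{Fritz}.

\subsection{Trees and basic estimates.}

We use the description of $E_S$ from \cite[\S1.2]{DHR} in the following
form. A {\bi tree for $x\in\Delta_n$\/} has a root of mass $1$. Each
node is either a leaf, carrying a label in $\{0,\dots,n\}$, or is
internal. An internal node of mass $u$ is split by some $\tau\in S$ into
successors of masses $\tau_iu$, those of mass zero being discarded. The
leaves labeled $k$ must have total mass $x_k$. The {\bi cost\/} of the
tree is the sum of the masses of its internal nodes, and $E_S(x)$ is the
infimum of the costs. Grafting trees onto leaves gives
\begin{equation}\label{graft}
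E_S\Big(\sum_kx_ky^k\Big)\le E_S(x)+\sum_kx_kE_S(y^k).
\end{equation}
Let $\ol S$ be the union of the closures of the sets $S\cap\Delta_m$.

\begin{lemma}\label{closure}
$\kappa_{\ol S}(n)\le\kappa_S(n)\le\kappa_{\ol S}(n+1)$.
\end{lemma}

\begin{proof}
The first inequality is clear. For the second let $x\in\Delta_n$; we may
assume that all $x_k>0$. Take an $\ol S$-tree for $((1-\e)x,\e)$ of cost
less than $\kappa_{\ol S}(n+1)+\e$. Cut it off at a rank so large that
the surviving leaves with labels $0,\dots,n$ have total mass greater
than $1-2\e$. Replace the finitely many points of $\ol S$ that occur by
nearby points of $S$. If these are near enough, the cost rises by less
than $\e$, those leaves still have total mass greater than $1-2\e$, and
those labeled $k$ have total mass $x_k'<x_k$. At every other terminal
node graft a tree for the normalization of $x-x'$. This gives
$E_S(x)\le\kappa_{\ol S}(n+1)+2\e+2\e\kappa_S(n)$.
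\end{proof}

For the rest of this section $S=\ol S$, and $t\in S$ is a fixed point
with $H(t)=h$. We write $E$ for $E_S$. Let $\xi$ be the random variable
equal to $\log(1/t_i)$ with probability $t_i$, so that $\Ex\xi=h$, and
let $A$ be its largest value. Let $X_j$ be the sum of $j$ independent
copies of $\xi$. If every node is split by $t$, a node of rank $j$
chosen with probability equal to its mass has mass $e^{-X_j}$. Wald's
identity says that $h\,\Ex T=\Ex X_T$ for stopping times $T$. The next
lemma is the Han--Hoshi bound with a cruder constant.

\begin{lemma}\label{HHlemma}
$E(x)\le(H(x)+A+1+\log2)/h$.
\end{lemma}

\begin{proof}
Divide $[0,1]$ into intervals of lengths $x_k$. Independently of this,
subdivide $[0,1]$ repeatedly in the proportions $t$, and make a
subinterval a leaf as soon as it lies in one of the $x$-intervals. For a
uniform random point, let $\rho$ be its distance to the ends of its
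$x$-interval and let $T$ be the rank of its leaf. A subinterval that
contains the point and has length at most $\rho$ is not split, so
$X_T\le\log(1/\rho)+A$. Now use $\Ex\log(1/\rho)=H(x)+1+\log2$ and
Wald's identity.
\end{proof}

\subsection{The cost of passing from one list to another.}

A {\bi list\/} is a finite sequence $x$ of positive numbers, whose order
is ignored. It has $\#x$ entries and mass $|x|=\sum x_k$. If $|w|=|x|$,
put
$$
C(w,x)=\inf\Big\{\sum_jw_jE(y^j):\ y^j\in\Delta_{\#x-1},\
\sum_jw_jy^j=x\Big\}.
$$
Thus $C((M),x)=ME(x/M)$. Merging entries costs nothing, and splitting an
entry $u$ by a point of $S$ costs at most $u$. The function $C$ is
subadditive under concatenation of lists, and by~\eqref{graft} it
satisfies the triangle inequality. Put
$$
D=\frac{A+2+\log2}h,\qquad
\Omega(\mu,a)=\mu\Big(\frac1h\log\Big(1+\frac a\mu\Big)+D\Big).
$$
The function $\Omega$ increases in each variable.

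\begin{lemma}\label{fill}
Let $|w|=|x|$. Set aside some entries of $w$, each at most $W$ and of
total mass $\mu$. If the other entries of $w$ can be matched with
distinct entries of $x$ that are at least as large, then
$C(w,x)\le\Omega(\mu,W\#x)$.
\end{lemma}

\begin{proof}
Suppose first that all of $w$ is set aside. Lay both lists along an
interval, and let $u_{jk}$ be the length of the overlap of $w_j$ and
$x_k$. By Lemma~\ref{HHlemma},
$$
C(w,x)\le\frac1h\sum_{j,k}u_{jk}\log\frac{w_j}{u_{jk}}
+\Big(D-\frac1h\Big)\mu .
$$
For each $k$ at most two terms of the sum are nonzero, and each is at
most $u_{jk}\log(1+W/x_k)+x_k/e$. Sum over $k$ and apply Jensen's
inequality. In general, apply this case to turn the entries set aside
into the amounts by which the entries of $x$ are still short, and then
merge.
\end{proof}

In particular, if the entries are bounded and $\#x=O(M)$, the cost is
$O(\e\log(1/\e))M$ when $\mu=O(\e)M$, and is $o(M)$ when $\mu=o(M)$.

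Let $M>Le^A$. Starting from $(M)$, split by $t$ every entry larger than
$Le^A$ until none remains. We call the resulting list $w$ the {\bi
descent of $M$ to level $L$}. Its entries lie in $(L,Le^A]$, and by
Wald's identity
\begin{equation}\label{descent}
C((M),w)\le\frac1h\sum_jw_j\log\frac M{w_j}.
\end{equation}

A {\bi weight\/} is a finitely supported nonnegative measure $\alpha$ on
$(0,\infty)$. Its mass is $|\alpha|=\int u\,d\alpha$, and we put
$\#\alpha=\int d\alpha$. The list $[\alpha]$ contains, for each $u$ in
the support, $\lfloor\alpha(u)\rfloor$ copies of $u$ and one entry
$\{\alpha(u)\}u$ if this is nonzero. It has mass $|\alpha|$.

\subsection{Admissible functions of one variable.}

\begin{defn}
A function $\Phi\colon[0,\infty)\to\R$ is {\bi admissible\/} if
\begin{enumerate}
\item[(A1)] $\Phi(u+v)\le\Phi(u)+\Phi(v)$ for all $u,v$;
\item[(A2)] $\sum_i\Phi(\tau_iu)\le\Phi(u)+u$ for all $u$ and all
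$\tau\in\ol S$;
\item[(A3)] $\Phi(0)=\lim_{u\to0}\Phi(u)=0$.
\end{enumerate}
It is {\bi normalized\/} if also $\Phi(1)=0$. Its {\bi profile\/} is
$\psi(y)=e^y\Phi(e^{-y})-y/h$, $y\in\R$.\qed
\end{defn}

An example is $-(u\log u)/h$, whose profile is $0$. If $\Phi$ is
admissible, so is $\Phi(\lambda u)/\lambda+cu$ for $\lambda>0$ and
$c\in\R$. Hence the set of profiles is invariant under translation and
under addition of constants. By (A1) and (A3), admissible functions are
bounded on bounded sets. The {\bi slack\/} of a node of mass $u$ that is
split by $\tau$ is $u+\Phi(u)-\sum\Phi(\tau_iu)\ge0$. When $\tau=t$ and
$u=e^{-y}$, the slack is $u(\psi(y)-\Ex\psi(y+\xi))$.

\begin{lemma}\label{weak}
Let $\Phi$ be admissible. The cost of any tree for $x$ is at least
$\sum_k\Phi(x_k)-\Phi(1)$ plus the sum of the slacks of its internal
nodes. For lists of equal mass,
$\sum\Phi(x_k)-\sum\Phi(w_j)\le C(w,x)$.
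\end{lemma}

\begin{proof}
Cut the tree off at rank $r$. The sum of $\Phi$ over the terminal nodes
equals $\Phi(1)$ plus the sum of (mass minus slack) over the internal
nodes of rank less than $r$. Let $z_k$ be the mass of the leaves labeled
$k$ that were cut off. By (A1), the sum over the terminal nodes is at
least $\sum_k(\Phi(x_k)-\Phi(z_k))+\Phi(\sum_kz_k)$. As $r\to\infty$ we
have $z_k\to0$, and (A3) gives the first claim. For the second, use
$\Phi(x_k)\le\sum_j\Phi(w_jy^j_k)$ and apply the first claim to $y^j$
and $\Phi(w_j\,\cdot)/w_j$.
\end{proof}

\begin{lemma}\label{reg}
Put $\omega(s)=\Omega(e^s-1,1)+s/h$, which decreases to $0$ as
$s\downarrow0$. For admissible $\Phi$, for $u,v,s>0$, and for $y\in\R$,
\begin{gather}
\frac{\Phi(u)}u-\frac{\Phi(v)}v\le\frac1h\log\Big(1+\frac vu\Big)+D,
\label{ratio}\\
\psi(y)\ge\Ex\psi(y+\xi),\label{super}\\
\psi(y-s)\le\psi(y)+\omega(s).\label{oneside}
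\end{gather}
\end{lemma}

\begin{proof}
For \eqref{ratio} apply Lemmas~\ref{weak} and~\ref{fill} to
$w=[M\delta_v/v]$ and $x=[M\delta_u/u]$, divide by $M$, and let
$M\to\infty$. Inequality \eqref{super} is (A2) for $\tau=t$. Finally,
(A1) and \eqref{ratio} give
$\Phi((1+\e)u)\le(1+\e)\Phi(u)+u\,\Omega(\e,1)$, and $\e=e^s-1$
yields~\eqref{oneside}.
\end{proof}

\section{General results when the entropy attains its maximum.}

For $\nu>0$ define
\begin{equation}\label{Kdef}
K_S(\nu)=\sup\Big\{\int\Phi\,d\beta:\ \Phi\text{ normalized},\
|\beta|=1,\ \#\beta\le\nu\Big\}.
\end{equation}
Equivalently, $K_S(\nu)=\sup_\Phi\nu\widehat\Phi(1/\nu)$, where
$\widehat\Phi$ is the least concave majorant of $\Phi$. Thus weights
supported on at most two points suffice. Let $\Gamma_S$ be the additive
group generated by the numbers $\log\tau_i$ with $\tau\in\ol S$,
$H(\tau)=h$ and $\tau_i>0$. Let $b_n$ be the barycenter of $\Delta_n$.

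\begin{thm}\label{main}
Assume that $H$ attains its supremum on $\ol S$, as it does whenever $S$
has finite type. Then there is a Lipschitz function $\Psi_S$, having
every element of $\Gamma_S$ as a period, such that
$$
\kappa_S(n)=K_S(n)+o(1)=\frac{\log n}h+\Psi_S(\log n)+o(1).
$$
If $\Gamma_S$ is dense in $\R$, then $\kappa_S(n)-E_S(b_n)\to0$, and
$\Psi_S$ is the constant
\begin{equation}\label{cS}
c_S=\max\Big\{\Phi(1):\ \Phi\text{ admissible},\
\liminf_{u\to\infty}\Big(\frac{\Phi(u)}u+\frac{\log u}h\Big)\le0\Big\}.
\end{equation}
\end{thm}

The objects $h$, $K_S$ and $\Gamma_S$ depend only on $\ol S$. By
Lemma~\ref{closure} and the inequality $E_{\ol S}\le E_S$, it is enough
to prove the theorem when $S=\ol S$. We assume this and drop the
subscript $S$.

\subsection{The asymptotic behavior of $K$.}

Put $F(y)=K(e^y)-y/h$.

\begin{lemma}\label{Kprops}
The function $F$ is Lipschitz, is bounded on $[0,\infty)$, and satisfies
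$F(y)\le\Ex F(y-\xi)$. If $\Phi$ is admissible, $|\beta|=1$,
$\#\beta\le\nu$ and $v>0$, then
\begin{equation}\label{scale}
\int\Phi\,d\beta\le K(\nu v)+\frac{\Phi(v)}v .
\end{equation}
\end{lemma}

\begin{proof}
Taking $\Phi(u)=-(u\log u)/h$ gives $K(\nu)\ge(\log\nu)/h$. By
\eqref{ratio} with $v=1$ and Jensen's inequality,
$K(\nu)\le\frac1h\log(1+\nu)+D$.

For fixed $\Phi$, the supremum over $\beta$ in \eqref{Kdef} is a concave
nondecreasing function $k(\nu)$. Replacing each $\delta_u$ in $\beta$ by
$\frac12\delta_{2u}$ and using \eqref{ratio} shows that
$k(\nu)-k(\nu/2)\le D_1$, where $D_1=D+(\log3)/h$. By concavity the
right derivative of $k$ at $\nu$ is at most $2D_1/\nu$. Hence $F$ is
Lipschitz.

For \eqref{scale} apply \eqref{Kdef} to the normalized function
$(\Phi(vu)-u\Phi(v))/v$ and the weight $\sum_uv\beta(u)\delta_{u/v}$.
Now let $\Phi$ be normalized, put $v=t_i$ in \eqref{scale}, multiply by
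$t_i$, and sum. By (A2) we get $K(\nu)\le1+\sum t_iK(t_i\nu)$. Since
$\Ex\xi=h$, this is $F(y)\le\Ex F(y-\xi)$.
\end{proof}

We need the renewal theorem \cite[Chapter~XI]{Feller} in the following
form. If the values of $\xi$ generate $d\Z$, the probability that the
walk $X$ visits $jd$ tends to $d/h$ as $j\to\infty$. If they generate a
dense group, and $T$ is the first time with $X_T\ge y$, then the
overshoot $X_T-y$ converges in law, as $y\to\infty$, to a variable with
density $\Pb(\xi>s)/h$ on $(0,\infty)$.

\begin{prop}\label{limit}
There is a Lipschitz function $\Psi$, having every element of $\Gamma$
as a period, with $F(y)-\Psi(y)\to0$ as $y\to\infty$.
\end{prop}

\begin{proof}
Let $G$ be the closed group generated by the values of $\xi$. Fix a
coset $Q$ of $G$, and let $\lambda$ be the upper limit of $F$ at
$+\infty$ along $Q$. Suppose that $F(z)\le\lambda-2\delta$ for
arbitrarily large $z\in Q$, where $\delta>0$. There is an $\e>0$,
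independent of $z$, with $F\le\lambda-\delta$ on $[z,z+\e]$. Start at a
large $y\in Q$, and stop the walk $y-X_j$ when it first enters
$(-\infty,z+\e]$. By the renewal theorem it stops in $[z,z+\e]$ with
probability at least $\theta$, where $\theta>0$ is independent of $z$.
Iterating $F(y)\le\Ex F(y-\xi)$ therefore gives
$$
F(y)\le\sup\{F(y'):y'\in Q,\ y'\ge z-A\}-\theta\delta .
$$
Letting $y$ and then $z$ tend to infinity gives
$\lambda\le\lambda-\theta\delta$, which is false. So $F$ converges along
every coset. Let $\Psi(y)$ be the limit along $y+G$. As $F$ is
Lipschitz, so is $\Psi$, and the convergence is uniform over the cosets.

The same argument applies to every other point $\tau\in S$ of entropy
$h$. Hence, for $a=\log\tau_i$, the periodic function
$\Psi(y+a)-\Psi(y)$ tends to $0$, and so vanishes identically.
\end{proof}

\subsection{Duality for long lists.}\label{dualsec}

For weights of equal mass put
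$$
\ol C(\alpha,\beta)=\limsup_{M\to\infty}\frac1M\,C([M\alpha],[M\beta]),
$$
where $M$ runs through the reals.

\begin{prop}\label{dual}
If $|\alpha|=|\beta|$, there is an admissible $\Phi$ with
$\ol C(\alpha,\beta)=\int\Phi\,d\beta-\int\Phi\,d\alpha$.
\end{prop}

\begin{proof}
The function $\ol C$ is finite and positively homogeneous, satisfies the
triangle inequality, and vanishes on the diagonal. The list
$[M(\alpha+\alpha')]$ differs from the concatenation of $[M\alpha]$ and
$[M\alpha']$ in boundedly many bounded entries. So, by
Lemma~\ref{fill}, $\ol C$ is subadditive. In the same way, if $\alpha$
and $\beta$ are the counting measures of lists $w$ and $x$, then
$\ol C(\alpha,\beta)\le C(w,x)$.

We claim that
$\ol C(\alpha+\theta,\beta+\theta)=\ol C(\alpha,\beta)$ for every weight
$\theta$. Call the left side $a$. Subadditivity gives
$a\le\ol C(\alpha,\beta)$. Exchanging one copy of $\alpha$ for $\beta$
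at a time gives $\ol C(k\alpha+\theta,k\beta+\theta)\le ka$ for
$k=1,2,\dots$. We may assume $\alpha\ne0$. With $l=|\theta|/|\alpha|$ we
then have
$$
(k+l)\ol C(\alpha,\beta)\le\ol C(l\alpha,\theta)+ka+\ol C(\theta,l\beta).
$$
Dividing by $k$ and letting $k\to\infty$ proves the claim.

Thus $P(\beta-\alpha)=\ol C(\alpha,\beta)$ is a well-defined sublinear
functional on the real vector space of finitely supported signed
measures $\sigma$ with $\int u\,d\sigma=0$. By the Hahn--Banach theorem
there is a linear $\Lambda\le P$ that agrees with $P$ at the given
element $\beta-\alpha$. Put $\Phi(u)=\Lambda(\delta_u-u\delta_1)$ and
$\Phi(0)=0$, so that $\Lambda(\sigma)=\int\Phi\,d\sigma$. The costs of
merging and splitting give (A1) and (A2). Lemma~\ref{fill} gives
$$
\Phi(u)\le\ol C(u\delta_1,\delta_u)\le\Omega(u,1),\qquad
-\Phi(u)\le\ol C(\delta_u,u\delta_1)\le\Omega(u,u^2),
$$
and (A3) follows.
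\end{proof}

\subsection{Comparison of $\kappa$ with $K$.}

\begin{prop}\label{compare}
$\kappa(n)=(\log n)/h+\Psi(\log n)+o(1)$.
\end{prop}

\begin{proof}
\emph{Lower bound.} Choose $\nu$ with $\nu+\sqrt\nu+2=n+1$. Let $\Phi$
and $\beta$ be as in \eqref{Kdef}, with $\beta$ supported on at most two
points. Replace each $\delta_u$ in $\beta$ by $j\delta_{u/j}$, where
$j=\lceil u\sqrt\nu\rceil$. By (A1) this does not decrease
$\int\Phi\,d\beta$. The new weight is supported in $(0,\nu^{-1/2}]$ and
has $\#\beta\le\nu+\sqrt\nu$, so $x=[\beta]$ has at most $n+1$ entries.
For $0<\theta<1$, \eqref{ratio} gives
$\Phi(\theta u)\ge\theta\Phi(u)-(D+1/h)u$. Hence, by Lemma~\ref{weak},
$$
E(x)\ge\sum\Phi(x_k)\ge\int\Phi\,d\beta-O(\nu^{-1/2}).
$$
Thus $\kappa(n)\ge K(\nu)-o(1)$, and Proposition~\ref{limit} applies.

\emph{Upper bound.} Put $N=n+1$, and let $N$ run through a sequence
along which $\kappa(N-1)-(\log N)/h-\Psi(\log N)$ tends to its upper
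limit. Fix $L\ge1$ and $0<\e<1$. We write $o_\e$ for quantities that
tend to $0$ with $\e$, for fixed $L$, uniformly in $N$. Choose a list
$x$ of mass $N$, with at most $N$ entries, such that
$C((N),x)\ge N\kappa(N-1)-1$.

Let $w$ be the descent of $N$ to level $L$. Round its entries up to
multiples of $\e$, and let $\alpha^N$ be the counting measure of the
rounded list, divided by its mass. That mass lies between $N$ and
$(1+\e)N$. After setting aside entries of $w$ of total mass at most
$2\e N+O(1)$, we can match the others with their rounded values in
$[N\alpha^N]$. By Lemma~\ref{fill},
$C(w,[N\alpha^N])\le(o_\e+o(1))N$.

Next cut each $x_k$ into $\lceil x_k/L\rceil$ equal parts. The resulting
list $x'$ has at most $(1+1/L)N$ entries, each at most $L$, and
$C(x',x)=0$. Round these entries down to multiples of $\e$ and delete
the zeros. This loses a mass $\mu\le2\e N$. Let $N\beta^N$ be the
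counting measure of the rounded list plus $\mu\delta_1$. Then
$$
|\beta^N|=1,\qquad\#\beta^N\le\nu:=1+1/L+2\e,
$$
and $C([N\beta^N],x')\le o_\e N$ by Lemma~\ref{fill}.

All these weights are supported in one finite set. So along a
subsequence $\alpha^N\to\alpha$ and $\beta^N\to\beta$, and by
Lemma~\ref{fill} the second and fourth steps in the chain
$$
w\to[N\alpha^N]\to[N\alpha]\to[N\beta]\to[N\beta^N]\to x'\to x
$$
cost $o(N)$. Take $\Phi$ from Proposition~\ref{dual}, and integrate
\eqref{scale} against the probability measure $v\,d\alpha(v)$. As
$K(e^y)$ is Lipschitz, we get
$$
\ol C(\alpha,\beta)\le\int K(\nu v)\,v\,d\alpha(v)
\le\sum_j\frac{w_j}NK(w_j)+O(1/L)+o_\e+o(1).
$$
Adding the cost \eqref{descent} of the descent gives
$$
\kappa(N-1)\le\frac{\log N}h+\sum_j\frac{w_j}NF(\log w_j)
+O(1/L)+o_\e+o(1).
$$
Each $\log w_j$ exceeds $\log L$ and is congruent to $\log N$ modulo
$\Gamma$. So the sum is at most
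$\Psi(\log N)+\sup_{y\ge\log L}|F(y)-\Psi(y)|$. Let $N\to\infty$, then
$\e\to0$, and then $L\to\infty$.
\end{proof}

This proves the first assertion of Theorem~\ref{main}. It also gives a
sharp pointwise estimate.

\begin{cor}\label{toll}
Let $S=\ol S$, with the supremum of $H$ attained. Then, with $x$ ranging
over simplices of all dimensions,
$$
\limsup_{\max x_k\to0}\Big(E_S(x)-\frac{H(x)}h\Big)=\max\Psi_S .
$$
\end{cor}

\begin{proof}
The lists used for the lower bound above have entries at most
$\nu^{-1/2}$ and entropy at most $\log\nu+o(1)$. This gives ``$\ge$''.

For the converse fix $L\ge1$, and let $\max x_k\le\delta<e^{-A}/L$. Lay
the $x_k$ along $[0,1]$ in decreasing order. For an interval $J$, let
$l(J)$ be the largest $x_k$ overlapping it. Subdivide $[0,1]$ repeatedly
by $t$, stopping at $J$ as soon as $|J|\le Le^Al(J)$. This gives
finitely many intervals $J$, each with $|J|>L\,l(J)$. Let $y^J$ be the
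probability vector that $x$ induces on $J$. Each $x_k$ is cut at most
once, and those that are cut have total mass at most $1/L$. So the
common refinement of the two partitions has entropy at most $H(x)+1/L$.
By \eqref{graft} and Wald's identity,
$$
E(x)-\frac{H(x)}h\le\frac1{hL}
+\sum_J|J|\Big(E(y^J)-\frac{H(y^J)}h\Big).
$$
Call $J$ good if every $x_k$ overlapping it is at least $l(J)/(1+1/L)$.
For good $J$ put $R=|J|/l(J)>L$. Then $H(y^J)\ge\log R$, and $y^J$ has
at most $(1+1/L)R+2$ nonzero entries. By Proposition~\ref{compare} the
bracket is at most $\max\Psi+o(1)$ as $L\to\infty$. For the other $J$
the bracket is at most $D$. From one such $J$ to the next, $l(J)$ drops
by a factor of at least $1+1/L$, so their total length is at most
$L(L+1)e^A\delta$. Let $\delta\to0$ and then $L\to\infty$.
\end{proof}

\subsection{The barycenter and the lattice dichotomy.}

Let $f(y)$ be the supremum of $\psi(y)$ over the profiles of normalized
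functions. Then $f\le F$, and $\psi(z+y)-\psi(z)\le f(y)$ for every
profile $\psi$. By Lemma~\ref{weak},
\begin{equation}\label{bary}
E(b_{N-1})\ge\frac{\log N}h+f(\log N).
\end{equation}

\begin{lemma}\label{flat}
If $\Psi$ is a constant $c$, then $f(y)\to c$ as $y\to\infty$.
\end{lemma}

\begin{proof}
Let $\Phi$ and $\beta$ be as in \eqref{Kdef}, with $\nu=e^y$. Let $Z$
take the value $\log(1/u)-y$ with probability $u\beta(u)$. Then
$\Ex e^Z\le1$ and $\int\Phi\,d\beta-y/h=\Ex(\psi(y+Z)+Z/h)$. Hence
\begin{equation}\label{penalty}
F(y)\le\sup_z\Big(f(y+z)-\frac{e^z-1-z}h\Big).
\end{equation}
Suppose that $f(y_j)\le c-2\delta$, where $\delta>0$ and
$y_j\to\infty$. By \eqref{oneside} there is an $\e>0$ with
$f\le c-\delta$ on $[y_j-2\e,y_j]$. Take $y=y_j-\e$ in \eqref{penalty}.
For $|z|\le\e$ the bracket is at most $c-\delta$. For $|z|>\e$ and
$z\ge-y/2$ we have $f(y+z)\le c+o(1)$, while $e^z-1-z$ is bounded away
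from $0$. For $z<-y/2$, \eqref{ratio} bounds the bracket by
$\frac1h\log(e^z+e^{-y})+D+\frac1h$, which tends uniformly to $-\infty$.
This contradicts $F(y)\to c$. As $f\le F$, the lemma follows.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main}]
If $\Gamma$ is dense, then $\Psi$ is a constant $c$. Lemma~\ref{flat}
and \eqref{bary} show that $\kappa(n)-E(b_n)\to0$.

In terms of profiles, \eqref{cS} asserts that $c$ is the largest value
of $\psi(0)$ subject to $\liminf_{y\to-\infty}\psi(y)\le0$. Any such
$\psi$ has $\psi(0)\le c$, because $\psi(0)-\psi(-y)\le f(y)$.
Conversely, choose profiles $\psi_j$ with $\psi_j(-j)=0$ and
$\psi_j(0)\to c$. Let $\psi$ be their pointwise limit along a free
ultrafilter. By \eqref{ratio} it is finite and is the profile of an
admissible function, and $\psi(0)=c$.

Fix $R>0$. By \eqref{super}, from any point there is a step by a value
of $\xi$ that does not increase $\psi_j$. So for $j>R$ there is a
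$z_j\in[-R,-R+A]$ with $\psi_j(z_j)\le0$. If $z$ is the limit of the
$z_j$ along the ultrafilter, \eqref{oneside} gives
$\psi(z-s)\le\omega(2s)$ for all $s>0$. Since $R$ is arbitrary,
$\liminf_{y\to-\infty}\psi(y)\le0$.
\end{proof}

\begin{thm}\label{dich}
For $S=\{t\}$ the following are equivalent:
\begin{enumerate}
\item the numbers $\log t_i$, $t_i>0$, lie in no lattice $d\Z$;
\item $\kappa_S(n)-(\log n)/h$ converges;
\item $\kappa_S(n)-E_S(b_n)\to0$.
\end{enumerate}
\end{thm}

\begin{lemma}\label{gap}
If $S=\{t\}$ and $\Gamma=d\Z$, then
$\limsup_{j\to\infty}f(jd)<\Psi(0)$.
\end{lemma}

We first deduce the theorem from the lemma.

\begin{proof}[Proof of Theorem~\ref{dich}]
By Theorem~\ref{main}, (1) implies (2) and (3). Suppose that
$\Gamma=d\Z$. Lemmas~\ref{flat} and~\ref{gap} show that $\Psi$ is not
constant, so (2) fails.

Choose $L$ so large that $c':=\sup\{f(id):id>\log L\}<\Psi(0)$. Put
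$M=e^{jd}$ and $N=\lfloor M\rfloor$. The descent of $M$ to level $L$ is
$[M\alpha^j]$, where $\alpha^j$ has mass $1$ and is supported in the
finite set $(L,Le^A]\cap e^{d\Z}$. Along a subsequence
$\alpha^j\to\alpha$. By Lemma~\ref{fill}, it costs $o(M)$ to pass from
$[M\alpha^j]$ to $[M\alpha]$, and from $[M\delta_1]$ to $N$ copies of
$M/N$. By Proposition~\ref{dual},
$$
\ol C(\alpha,\delta_1)=\int\Big(\Phi(1)-\frac{\Phi(v)}v\Big)v\,d\alpha(v)
\le\int\Big(f(\log v)+\frac{\log v}h\Big)v\,d\alpha(v).
$$
Together with \eqref{descent} this gives
$E(b_{N-1})\le(\log N)/h+c'+o(1)$. Since
$\kappa(N-1)=(\log N)/h+\Psi(0)+o(1)$, (3) fails.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{gap}]
Put $c=\Psi(0)$ and $N_i=\lfloor e^{id}\rfloor+1$. Then
$\log N_i=id+o(1)$ and $E(b_{N_i-1})\le id/h+c+o(1)$. In any tree for
$b_{N_i-1}$, all nodes of mass at least $e^{-id}$ are internal. By
Wald's identity these alone cost at least $(i+1)d/h$. Hence
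$c\ge d/h>0$.

Suppose the lemma is false. As $f\le F$, there are profiles $\psi_j$,
for $j$ in an infinite set, with $\psi_j(0)=0$ and $\psi_j(jd)\to c$. We
claim that, for an integer $s\ge0$,
\begin{equation}\label{spread}
\psi_j((j+s)d)\to c\quad\Longrightarrow\quad
\psi_j((j+s)d+a)\to c\ \text{ for each value $a$ of $\xi$.}
\end{equation}
Put $i=j+s$. The nodes of mass $e^{-id}$ have total mass $d/h+o(1)$.
Keeping only their slacks in Lemma~\ref{weak}, we obtain
$$
\psi_j(\log N_i)+\Big(\frac dh+o(1)\Big)
\big(\psi_j(id)-\Ex\psi_j(id+\xi)\big)\le c+o(1).
$$
By \eqref{oneside}, $\psi_j(\log N_i)\ge\psi_j(id)-o(1)=c-o(1)$. With
\eqref{super} this gives $\Ex\psi_j(id+\xi)\to c$. Since
$\psi_j(id+a)\le F(id+a)\to c$ for each $a$, \eqref{spread} follows.

Every large multiple of $d$ is a sum of values of $\xi$. So, for a
suitable fixed $R$, \eqref{spread} shows that $\psi_j\to c$ uniformly on
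$[jd+R,jd+R+A]\cap d\Z$. But by \eqref{super} we can walk from $0$ into
this set without increasing $\psi_j$. Hence $c\le0$, a contradiction.
\end{proof}

\begin{remark}\label{needed}
For arbitrary $S$ we still have $\kappa_S(n)/\log n\to1/h$. Indeed,
$H/h$ is $S$-almost convex, and the proof of Lemma~\ref{HHlemma} applies
to every point of $S$ that is not a vertex. However, the remainder can
be unbounded. For $M\ge3$ let
$t^M=(1-\e_M,\e_M/M,\dots,\e_M/M)\in\Delta_M$, where
$0<\e_M\le1/\log M$ is chosen so that $H(t^M)=1-(\log M)^{-1/2}$. Let
$S$ consist of these points, so that $h=1$, and put $L=\log(n+1)$. On
$\Delta_n$,
$$
H\Big(\sum t^M_iy^i\Big)-\sum t_i^MH(y^i)
\le\min\{H(t^M),\,H(\e_M,1-\e_M)+\e_ML\}.
$$
For large $n$ the right side is at most $1-L^{-3/4}$: use the first
bound if $\log M\le L^{3/2}$ and the second otherwise. Thus
$H/(1-L^{-3/4})$ is $S$-almost convex on $\Delta_n$, and
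$\kappa_S(n)\ge L+L^{1/4}$.\qed
\end{remark}

\section{Explicit calculations when $S$ is a single point.}\label{explicit}

\subsection{Coordinates that are powers of $1/B$.}

Let $B\ge2$ be an integer, and let $S=\{t\}$ with $t_i=B^{-a_i}$ for
positive integers $a_i$. Given a nonnegative sequence $r=(r_j)_{j\ge0}$,
put $V_j=0$ for $j<0$ and
\begin{equation}\label{rec}
V_j=\max\Big\{V_{j-1},\ r_j+\sum_it_iV_{j-a_i}\Big\}\quad(j\ge0),\qquad
V(r)=\lim_{j\to\infty}V_j .
\end{equation}

\begin{thm}\label{adic}
For all $n\ge1$ and $x\in\Delta_n$ we have $E_S(x)=V(r(x))$ and
$\kappa_S(n)=V(r^{(n)})$, where
$$
r_j(x)=B^{-j}\sum_{k=0}^n\{B^jx_k\},\qquad r^{(n)}_j=\min\{1,nB^{-j}\}.
$$
\end{thm}

When all $a_i=1$ we have $V(r)=\sum r_j$, and this is \eqref{old}. Some
further values are shown in Table~\ref{tab}.

\begin{table}[ht]
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccc}
t\backslash n&1&2&3&4&5&6\\ \hline
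(\frac12,\frac12)&2&3&7/2&4&17/4&9/2\\
(\frac12,\frac14,\frac14)&4/3&2&7/3&8/3&17/6&3\\
(\frac14,\frac14,\frac14,\frac18,\frac18)&8/7&4/3&50/31&91/48&247/127&2
\end{array}
$$
\caption{Exact values of $\kappa_{\{t\}}(n)$.}\label{tab}
\end{table}

\begin{proof}
In a tree for $x$, let $U_j$ be the total mass of the internal nodes of
mass at least $B^{-j}$. The successors of these nodes have total mass
$U_j$, and those among them of mass at least $B^{-j}$ account for
$\sum t_iU_{j-a_i}$. So for $j\ge0$ the leaves of mass less than
$B^{-j}$ have total mass
$$
P_j=U_j-\sum_it_iU_{j-a_i}.
$$
The remaining leaves labeled $k$ add up to a multiple of $B^{-j}$ that
is at most $x_k$. Hence $P_j\ge r_j(x)$. Also $U_j\ge U_{j-1}$, so
$U_j\ge V_j$ by induction. Thus $E_S(x)\ge V(r(x))$.

For the reverse inequality we build a tree in stages $j=0,1,\dots$. At
stage $j$ consider the nodes of mass $B^{-j}$ one at a time. If some
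label still lacks mass $B^{-j}$ or more, make the node a leaf with that
label. Otherwise split it. If no node is split at stage $j$, then
$U_j=U_{j-1}$. If some node is split, then each label $k$ lacks exactly
$B^{-j}\{B^jx_k\}$, so the mass $U_j-\sum t_iU_{j-a_i}$ not yet assigned
equals $r_j(x)$. In either case $U_j\le V_j$ by induction. The
unassigned mass tends to $0$, since either the tree is finite or this
mass equals $r_j(x)$ for infinitely many $j$. So we have a tree for $x$
of cost at most $V(r(x))$.

The number $\sum_k\{B^jx_k\}$ is an integer, is less than $n+1$, and is
at most $B^j$. Hence $r(x)\le r^{(n)}$. As $V_j$ is nondecreasing in
$r_0,\dots,r_j$, we get $\kappa_S(n)\le V(r^{(n)})$.

Finally put $\ell=\lfloor\log_Bn\rfloor$. Since $n\le B^{\ell+1}\le nB$,
there are $m_1,\dots,m_n\in\{1,\dots,B\}$ with sum $B^{\ell+1}$. Given
$J>\ell$, take $0<\e<B^{-J}/n$ and put
$$
x_0=n\e,\qquad x_k=m_kB^{-\ell-1}-\e\quad(1\le k\le n).
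$$
All $x_k<B^{-\ell}$, so $r_j(x)=1$ for $j\le\ell$. For $\ell<j\le J$ the
fractional parts add up to $nB^j\e+n(1-B^j\e)=n$. Thus
$r_j(x)=r_j^{(n)}$ for $j\le J$, and $\kappa_S(n)$ is at least the
$J$th term of the recursion for $r^{(n)}$. Let $J\to\infty$.
\end{proof}

\begin{remark}
The numbers $q_l=B^l\sum_{a_i>l}t_i=B^l-\sum_{a_i\le l}B^{l-a_i}$ are
integers, and vanish for large $l$. With $I_j=B^j(V_j-V_{j-1})$, the
theorem reads
$$
\kappa_S(n)=\sum_{j\ge0}\frac{I_j}{B^j},\qquad
I_j=\max\Big\{0,\ \min\{B^j,n\}-\sum_{l\ge1}q_lI_{j-l}\Big\}.
$$
The $I_j$ lie in $\{0,\dots,n\}$ and so are eventually periodic. Thus
$\kappa_S(n)$ is rational and is found in finitely many steps. For
example, if $t=(2^{-1},2^{-2},\dots,2^{-m},2^{-m})$, induction gives
$I_j+\dots+I_{j-m+1}=\min\{2^j,n\}$. Summing,
$\kappa_S(n)=(\ell+1+n2^{-\ell})/(2-2^{1-m})$.\qed
\end{remark}

\subsection{The constant near the midpoint of $\Delta_1$.}

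For $S=\{(1/2,1/2)\}$, formula \eqref{old} gives
$\Psi_S(y)=1+2^\theta-\theta>1.9$, where $\theta=\{y/\log2\}$. Now let
$q=1-p$, with $\log p/\log q$ irrational, and let $c(p)$ be the constant
\eqref{cS} for $S=\{(p,q)\}$. Let $\gamma$ be Euler's constant.

\begin{thm}\label{fair}
As $p\to1/2$ through such values,
$$
c(p)\longrightarrow\frac32-\frac{1-\gamma}{\log2}=0.8900\ldots.
$$
\end{thm}

\begin{proof}
Let $Y$ be the limiting overshoot. As $p\to1/2$ we have $h\to\log2$, the
constant $D$ stays bounded, and the density of $Y$ tends in $L^1$ to the
uniform density on $(0,\log2)$.

\emph{Upper bound.} Subtract $c(p)u$ from a maximizer in \eqref{cS}.
This gives a normalized $\Phi$ with
$\liminf_{y\to-\infty}\psi(y)\le-c(p)$. By \eqref{ratio}, $\Phi$ and
$\psi$ are bounded on $[0,1]$, uniformly in $p$. By \eqref{oneside},
$\psi$ has one-sided limits everywhere, so it is continuous off a
countable set. Iterating \eqref{super} shows that $\psi(-y)$ is at least
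the mean of $\psi$ at the overshoot over $y$. By the renewal theorem,
$c(p)\le-\Ex\psi(Y)$. Substituting $u=e^{-y}$, we obtain
\begin{equation}\label{cp}
c(p)\le\frac12-\frac1{\log2}\int_{1/2}^1\frac{\Phi(u)}{u^2}\,du+o(1).
\end{equation}
Define bounded nonnegative functions on $(0,1)$ and $(0,1/2)$
respectively by
\begin{align*}
g(u)&=\sum_{j\ge1}\Big(\frac1{(2j-u)^2}-\frac1{(2j+u)^2}\Big),\\
\rho(u)&=\sum_{j\ge1}\Big(\frac1{(2j-1-u)^2}-\frac1{(2j-1+u)^2}\Big).
\end{align*}
Comparing terms shows that $4g(2u)-g(u)=\rho(u)$ on $(0,1/2)$ and that
$u^{-2}-g(u)=\rho(1-u)$ on $(1/2,1)$. Integrate (A2) against $g$, and
use the continuity of dilations in $L^1$. This gives
\begin{align*}
\int_0^1ug(u)\,du
&\ge\int_0^{1/2}4g(2u)\Phi(u)\,du-\int_0^1g(u)\Phi(u)\,du-o(1)\\
&=\int_0^{1/2}\rho(u)\big(\Phi(u)+\Phi(1-u)\big)du
-\int_{1/2}^1\frac{\Phi(u)}{u^2}\,du-o(1).
\end{align*}
By (A1), $\Phi(u)+\Phi(1-u)\ge\Phi(1)=0$. Also
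$$
\int_0^1ug(u)\,du
=\sum_{j\ge1}\Big(\frac1{2j-1}+\frac1{2j+1}-\log\frac{2j+1}{2j-1}\Big)
=\gamma+\log2-1 .
$$
Substituting in \eqref{cp} gives the upper bound.

\emph{Lower bound.} Extend the Knuth--Yao function to $[0,\infty)$ by
$$
\Phi_0(u)=\sum_{j\ge0}2^{-j}\{2^ju\}-\sum_{j<0}2^{-j}\lfloor2^ju\rfloor .
$$
Each term is subadditive. Moreover $2\Phi_0(u/2)=\Phi_0(u)+u$ and
$\Phi_0(1-)=2$. So $\psi_0(y)=e^y\Phi_0(e^{-y})-y/\log2$ is bounded, has
period $\log2$, and satisfies $\psi_0(0+)=2$. Its mean, which also
occurs in Lumbroso's analysis~\cite{Lum}, is
$$
\ol\psi=\frac1{\log2}\int_{1/2}^\infty\frac{\{u\}}{u^2}\,du-\frac12
=\frac12+\frac{1-\gamma}{\log2}.
$$
Given $\e>0$, let $\psi_1(y)$ be the average of $\psi_0$ over
$[y,y+\delta]$, with $\delta$ so small that $\psi_1(0)\ge2-\e$. Put
$\Phi_1(e^{-y})=e^{-y}(\psi_1(y)+y/\log2)$ and $\Phi_1(0)=0$. Up to a
linear function, $\Phi_1$ is an average of dilates of $\Phi_0$, so it is
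subadditive. As $\psi_1$ is continuous and periodic, for $p$ near $1/2$
we have
$$
\frac{\Phi_1(pu)+\Phi_1(qu)-\Phi_1(u)}u
=\Ex\psi_1(y+\xi)-\psi_1(y)+\frac h{\log2}\le1+\e
$$
for all $u=e^{-y}$. Thus $\Phi=\Phi_1/(1+\e)$ is admissible.

Let $N=2^j$, let $T$ be the first time with $X_T\ge\log N$, and put
$Y_N=X_T-\log N$. In a tree for $b_{N-1}$ all nodes of mass greater than
$1/N$ are internal. Their slacks add up to
$\Ex T+\Phi(1)-\Ex\big(e^{X_T}\Phi(e^{-X_T})\big)$. By Lemma~\ref{weak}
and Wald's identity,
$$
E(b_{N-1})\ge\frac{\log N+\Ex Y_N}h
+\frac{\psi_1(0)-\Ex\psi_1(Y_N)-\Ex Y_N/\log2}{1+\e}.
$$
Let $N\to\infty$, then $p\to1/2$, and then $\e\to0$. We obtain
$\liminf c(p)\ge\frac12+(2-\ol\psi-\frac12)=2-\ol\psi$, which is the
stated value.
\end{proof}

\end{document}
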